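\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}_s}
\newcommand{\Ls}{(-\Delta)^s}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fractional diffusion with gradient absorption]
{A short proof of existence for fractional diffusion with gradient absorption and $L^1$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdellaoui, Ochoa and Peral proved that, for $1<p<2s<2$ and $0\le f\in L^1(\Omega)$, the problem
\[
\Ls u+|\nabla u|^p=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega,
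\]
has a maximal weak solution. We give a short proof of their theorem, including the
regularity of the solution and of its truncations. It uses no pointwise estimate of the
Green function and no theory of operators with drift. The a priori bounds, the compactness
and the comparison principle are all derived from the fact that the Dirichlet heat semigroup
lies below the heat semigroup of the whole space.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
\Ls u+|\nabla u|^p&=&f&\text{ in }\Omega,\\
u&=&0&\text{ in }\R^N\setminus\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, is a bounded $\mathcal C^2$ domain, $s\in(\frac12,1)$,
$p>1$, and $f$ is nonnegative and integrable. It is a stationary Hamilton--Jacobi equation
with nonlocal viscosity, in which the gradient term acts as an absorption.

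For local equations, the existence theory with $L^1$ data and an absorption of natural growth
goes back to Boccardo and Gallou\"et \cite{BG}; see also \cite{BGO}. For the fractional
Laplacian, Chen and V\'eron \cite{CV} solved \eqref{P}, even with measure data, when
$p<\frac{N}{N-2s+1}$. The whole range $p<2s$ was reached by Abdellaoui, Ochoa and Peral,
whose main existence result reads as follows.

\begin{theorem}[{\cite[Theorem 3.2]{AOP}}]\label{thm:AOP}
Let $1<p<2s$ and $0\le f\in L^1(\Omega)$. Then \eqref{P} has a maximal weak solution $u$.
It belongs to $W^{1,p}_0(\Omega)$, and $T_k(u)\in W^{1,\alpha}_0(\Omega)\cap H^s_0(\Omega)$
whenever $k>0$ and $1<\alpha<2s$.
\end{theorem}

The proof in \cite{AOP}, the only one we know of, uses two nested monotone approximations
and three imported theorems. The first is the compactness of the Green operator from $L^1$
into Sobolev spaces \cite{CV,CV1}. The second is a $W^{1,\alpha}$ estimate for truncations
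\cite{AP}, obtained from pointwise bounds for the Green function and its gradient, together
with an $L^\infty$ bound for a problem whose datum is singular at the boundary. The third is
a comparison principle \cite{AP}, which rests on the Harnack inequality of Bogdan and
Jakubowski \cite{BJ} for the fractional Laplacian with drift.

We prove Theorem \ref{thm:AOP} without these results. Let $P_t$ be the fractional heat
semigroup of the \emph{whole space}, and put
\begin{equation}\label{seminorm}
[w]=\sup_{t>0}\ \frac1t\,\|w-P_tw\|_{L^1(\R^N)} .
\end{equation}
The argument has three ingredients.
\begin{itemize}
\item If $\Ls v=h$ in $\Omega$ and $v=0$ outside, then $[(v-k)_+]\le2\int_{\{v>k\}}h_+$ for
$k\ge0$. Here $h$ may change sign, and the geometry of $\partial\Omega$ plays no role.
\item A geometric series gives $\int|\nabla w|^\alpha\le C\|w\|_\infty^{\alpha-1}[w]$ for
$1<\alpha<2s$. The same series with $\alpha=1$ gives the compactness.
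\item The comparison principle follows from these two inequalities by taking $\alpha=p$ and
$k$ close to $\sup v$.
\end{itemize}
A single approximation then suffices. We need neither uniqueness nor monotonicity of the
approximate solutions.

Several ideas are borrowed. The use of Schauder's theorem for a bounded nonlinearity is as in
\cite{CV}. The final passage to the limit, by splitting at a level $k$ and applying Vitali's
theorem, is that of \cite{BG,AOP}. In the comparison principle, the convexity device and the
choice of a level near the supremum are taken from the local theory; see Barles and Porretta
\cite{BP}. The first inequality above is a semigroup form of Kato's inequality, in the spirit
of Simon \cite{Si}, and a nonlocal relative of the mass bound of Brezis and Ponce \cite{BrP}.
The seminorm \eqref{seminorm} is the classical Favard seminorm \cite{BB}, and the second
inequality is a Gagliardo--Nirenberg inequality proved by a standard semigroup method; compare
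\cite{Le}. Our contribution is the observation that, used on the whole space, these two
elementary inequalities replace all three theorems above.

Section \ref{sec:prelim} fixes the notion of solution and proves the three ingredients.
Section \ref{sec:exist} contains the proof of Theorem \ref{thm:AOP}, and Section
\ref{sec:open} records two questions that the method leaves open. The results of \cite{AOP}
on other data, on $p\ge2s$ and on viscosity solutions are not discussed here.

\subsection{Basic notation}
Functions on $\Omega$ are extended by zero, $\|\cdot\|_\alpha$ is the norm of
$L^\alpha(\R^N)$, and inequalities between functions hold almost everywhere. We write
$\delta(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$, $v_\pm=\max\{\pm v,0\}$ and
$T_k(v)=\max\{-k,\min\{k,v\}\}$. Since $\Omega$ is regular, $W^{1,\alpha}_0(\Omega)$ and
$H^s_0(\Omega)$ consist of the functions of $W^{1,\alpha}(\R^N)$ and $H^s(\R^N)$,
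respectively, that vanish outside $\Omega$.

\section{Preliminaries and auxiliary tools}\label{sec:prelim}

\subsection{Weak solutions and heat semigroups}
As in \cite{AOP}, $\Ls\phi=\lim_{\varepsilon\to0}\Ls_\varepsilon\phi$, where
\[
\Ls_\varepsilon\phi(x)=\int_{|x-y|\ge\varepsilon}\frac{\phi(x)-\phi(y)}{|x-y|^{N+2s}}\,dy .
\]
The test space $\X$ consists of the $\phi\in\mathcal C(\R^N)$ supported in $\overline\Omega$
such that $\Ls\phi$ exists at every point of $\Omega$ and is bounded there, and such that the
functions $|\Ls_\varepsilon\phi|$, for small $\varepsilon$, have a common majorant in
$L^1(\Omega,\delta^sdx)$.

\begin{definition}\label{def}
A function $u\in L^1(\Omega)$ with $|\nabla u|^p\in L^1_{loc}(\Omega)$ is a \emph{weak
solution} of \eqref{P} if
\[
\int_\Omega u\,\Ls\phi+\int_\Omega|\nabla u|^p\phi=\int_\Omega f\phi
\qquad\text{for all }\phi\in\X .
\]
It is \emph{maximal} if $v\le u$ for every weak solution $v$.
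\end{definition}

The competitors $v$ are not required to be nonnegative, nor to lie in $W^{1,p}_0(\Omega)$.

We use the following textbook properties of the two heat semigroups; see \cite{B+} and
\cite[Section 4.4]{FOT}.

\smallskip
\noindent\textbf{(A)} The operator $P_t=e^{-t\Ls}$ is the Fourier multiplier
$e^{-ct|\xi|^{2s}}$, where $c=c(N,s)>0$. It is the convolution with
$K_t(x)=t^{-N/(2s)}K_1(t^{-1/(2s)}x)$, and $K_1$ is a smooth, radially decreasing probability
density.

\smallskip
\noindent\textbf{(B)} The heat semigroup $Q_t$ of $\Ls$ in $\Omega$, with zero exterior
condition, is symmetric and strongly continuous on $L^1(\Omega)$, and
\begin{equation}\label{dom}
0\le Q_th\le P_th\qquad\text{for }h\ge0 .
\end{equation}

By (A) and an integration by parts in the radial variable, $\nabla K_1\in L^1(\R^N)$. Hence
\begin{equation}\label{smooth}
\|\nabla P_tw\|_\alpha\le Ct^{-\frac1{2s}}\|w\|_\alpha,\qquad1\le\alpha<\infty .
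\end{equation}
Fix $t_0$ so large that $|\Omega|\,\|K_{t_0}\|_\infty\le\frac12$. Then $Q_{t_0}1\le\frac12$,
so $\|Q_t1\|_\infty$ decays exponentially. Thus the Green operator
\[
\G[h]=\int_0^\infty Q_th\,dt
\]
is bounded on $L^\infty(\Omega)$ and, by symmetry, on $L^1(\Omega)$. The same formula defines
$\G[h]$ for any measurable $h\ge0$, and we put $\G[h]=\G[h_+]-\G[h_-]$ when both terms are
integrable.

The next lemma only translates Definition \ref{def} into an integral equation. It is due to
Chen and V\'eron \cite[Section 2.2]{CV1}. As they assume $N\ge2$, we recall their argument,
which is valid in every dimension.

\begin{lemma}\label{lem:green}
Let $u\in L^1(\Omega)$ and $|\nabla u|^p\in L^1_{loc}(\Omega)$. Then $u$ is a weak solution
of \eqref{P} if and only if $u+\G[|\nabla u|^p]=\G[f]$.
\end{lemma}

\begin{proof}
Let $\psi\in\mathcal C^\infty(\overline\Omega)$ and $\eta=\G[\psi]$. By
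\cite[Propositions 1.1 and 1.4]{RS}, $\eta\in\mathcal C^s(\R^N)$ and, for small $\gamma>0$,
the $\mathcal C^{2s+\gamma}$ seminorm of $\eta$ on $B_{\delta(x)/2}(x)$ is at most
$C\delta(x)^{-s-\gamma}$. Hence $|\Ls_\varepsilon\eta|\le C\delta^{-s}$ in $\Omega$, so
$\eta\in\X$, and $\Ls\eta=\psi$. Testing with these $\eta$, for $\psi\ge0$, shows that a weak
solution satisfies the integral equation.

Conversely, any $\phi\in\X$ satisfies $|\phi|\le C\G[1]\le C'\delta^s$, by the pointwise
maximum principle. Dominated convergence in
$\int\phi\,\Ls_\varepsilon\eta=\int\eta\,\Ls_\varepsilon\phi$ gives
$\int\phi\psi=\int\G[\psi]\,\Ls\phi$, that is, $\phi=\G[\Ls\phi]$. Now multiply the integral
equation by $\Ls\phi$, integrate over $\Omega$ and use the symmetry of $\G$.
\end{proof}

\subsection{Two inequalities}
Recall the seminorm $[\,\cdot\,]$ from \eqref{seminorm}.

\begin{lemma}\label{lem:kato}
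Let $v=\G[h]$, where $h_+$ and $\G[h_-]$ belong to $L^1(\Omega)$, and let $k\ge0$. Then
\begin{equation}\label{kato}
[(v-k)_+]\le2\int_{\{v>k\}}h_+ .
\end{equation}
If $h\in L^1(\Omega)$, then also
\begin{equation}\label{sign}
\int_{\{v>k\}}h\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $w=(v-k)_+$ and $A_t=\frac1t\int_0^tQ_\tau\,d\tau$. Then $v-Q_tv=tA_th$, and $A_t$ tends
strongly to the identity of $L^1(\Omega)$ as $t\to0$. Since $v\le w+k$, \eqref{dom} gives
$Q_tv\le P_tw+k$. On $\{v>k\}$ we therefore have $w-P_tw\le v-Q_tv$. Elsewhere $w=0$, so
$w-P_tw\le0$. Thus
\[
w-P_tw\le t\,\chi_{\{v>k\}}\,A_th\qquad\text{in }\R^N .
\]
The left-hand side has integral zero over $\R^N$. Integrating, dividing by $t$ and letting
$t\to0$ gives \eqref{sign}. Moreover, the $L^1$ norm of a function with integral zero is
twice the integral of its positive part. Together with
$I-P_t=\sum_{i=0}^{j-1}P_{it/j}(I-P_{t/j})$, this yields
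\[
\|w-P_tw\|_1\le j\,\|w-P_{t/j}w\|_1\le2t\int_{\{v>k\}}A_{t/j}(h_+).
\]
Letting $j\to\infty$ gives \eqref{kato}.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $w\in L^1(\Omega)$ and $[w]<\infty$. Then $w\in W^{1,1}(\R^N)$ and
\begin{equation}\label{approx}
\|\nabla(w-P_tw)\|_1\le C(N,s)\,t^{1-\frac1{2s}}\,[w]\qquad\text{for all }t>0 .
\end{equation}
If in addition $w$ is bounded and $1<\alpha<2s$, then
$w\in W^{1,\alpha}_0(\Omega)\cap H^s_0(\Omega)$ and
\begin{equation}\label{GN}
\int_\Omega|\nabla w|^\alpha\le C(N,s,\alpha,|\Omega|)\,\|w\|_\infty^{\alpha-1}\,[w].
\end{equation}
\end{lemma}

\begin{proof}
Put $B=[w]$ if $\alpha=1$, and $B^\alpha=(2\|w\|_\infty)^{\alpha-1}[w]$ if $1<\alpha<2s$. In
both cases $\|w-P_\tau w\|_\alpha\le B\tau^{1/\alpha}$ for all $\tau>0$. With
$\tau_j=2^{-j}t$ we have, in $L^\alpha(\R^N)$, the telescoping sum
\[
w-P_tw=\sum_{j\ge1}P_{\tau_j}(w-P_{\tau_j}w).
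\]
By \eqref{smooth}, and because $\alpha<2s$, the series of the gradients converges as well:
\begin{equation}\label{series}
\|\nabla(w-P_tw)\|_\alpha\le CB\sum_{j\ge1}\tau_j^{\frac1\alpha-\frac1{2s}}
=C'B\,t^{\frac1\alpha-\frac1{2s}} .
\end{equation}
Hence $w\in W^{1,\alpha}(\R^N)$, and the case $\alpha=1$ is \eqref{approx}.

The choice of $t_0$ and H\"older's inequality give
$\|P_{t_0}w\|_{L^\alpha(\Omega)}\le\frac12\|w\|_\alpha$. Therefore
$\|w\|_\alpha\le2\|w-P_{t_0}w\|_\alpha\le CB$, and $\|\nabla P_{t_0}w\|_\alpha\le CB$ by
\eqref{smooth}. Adding \eqref{series} with $t=t_0$ proves \eqref{GN}. Finally, by
Plancherel's theorem,
\[
\int_{\R^N}\frac{1-e^{-ct|\xi|^{2s}}}{t}\,|\widehat w(\xi)|^2\,d\xi
=\frac1t\int_{\R^N}w\,(w-P_tw)\le\|w\|_\infty[w],
\]
and Fatou's lemma as $t\to0$ shows that $w\in H^s(\R^N)$.
\end{proof}

\subsection{Compactness and comparison}

\begin{corollary}\label{cor:compact}
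The linear map $h\mapsto\nabla\G[h]$ is compact from $L^1(\Omega)$ into $L^1(\Omega)^N$.
\end{corollary}

\begin{proof}
Applying \eqref{kato} with $k=0$ to $h_+$ and to $h_-$, we see that $v=\G[h]$ satisfies
$[v]\le2\|h\|_1$. By \eqref{approx}, our map is the limit in operator norm, as $t\to0$, of
the maps $h\mapsto(\nabla K_t*\G[h])|_\Omega$. These are compact by the Arzel\`a--Ascoli
theorem, since $K_t$ is smooth and $\Omega$ is bounded.
\end{proof}

\begin{proposition}[Comparison principle]\label{prop:comp}
Let $1<p<2s$, let $f,g\in L^1(\Omega)$ be nonnegative, and put $u=\G[f-g]$. Suppose that
$g\le|\nabla u|^p$ and that $\G[g]$ is bounded. Then $u\ge0$, and $u\ge v$ for every weak
solution $v$ of \eqref{P}.
\end{proposition}

\begin{proof}
We show that $z=\theta v-u\le0$ for $0\le\theta<1$. The case $\theta=0$, in which no solution
$v$ is needed, is the first assertion. The second follows by letting $\theta\to1$.

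By Lemma \ref{lem:green}, $z=\G[h]$ with $h=g-\theta|\nabla v|^p-(1-\theta)f$, and
$\G[h_-]\in L^1(\Omega)$. Since $h\le g$, we have $h_+\in L^1(\Omega)$ and
$M=\operatorname{ess\,sup}z<\infty$. Writing
$\nabla u=\theta\nabla v+(1-\theta)\frac{-\nabla z}{1-\theta}$ and using the convexity of
$|\cdot|^p$, we get
\[
h\le|\nabla u|^p-\theta|\nabla v|^p\le(1-\theta)^{1-p}|\nabla z|^p .
\]
Suppose that $M>0$. For $0<k<M$, Lemmas \ref{lem:kato} and \ref{lem:interp} show that
$w=(z-k)_+$ belongs to $W^{1,p}_0(\Omega)$ and that
\[
\int_\Omega|\nabla w|^p\le C(M-k)^{p-1}\int_{\{z>k\}}h_+
\le C\Big(\frac{M-k}{1-\theta}\Big)^{p-1}\int_\Omega|\nabla w|^p,
\]
with $C$ independent of $k$. For $k$ close to $M$ this forces $w=0$, which contradicts $k<M$.
\end{proof}

\section{The existence result for $1<p<2s$}\label{sec:exist}

We prove Theorem \ref{thm:AOP} in the following quantitative form.

\begin{theorem}\label{thm:main}
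Let $1<p<2s$ and $0\le f\in L^1(\Omega)$. Then \eqref{P} has a maximal weak solution
$u\in W^{1,p}_0(\Omega)$, and $0\le u\le\G[f]$. For all $k>0$ and $1<\alpha<2s$ we have
$T_k(u)\in W^{1,\alpha}_0(\Omega)\cap H^s_0(\Omega)$, and
\[
\int_\Omega|\nabla u|^p\le\|f\|_1,\qquad
\int_\Omega|\nabla T_k(u)|^\alpha\le C(N,s,\alpha,|\Omega|)\,k^{\alpha-1}\|f\|_1 .
\]
\end{theorem}

\begin{proof}
\textbf{First step: approximation.} Fix $n\ge1$. The function $\xi\mapsto\min\{n,|\xi|^p\}$
is Lipschitz. By Corollary \ref{cor:compact},
\[
g\longmapsto\min\{n,|\nabla\G[f-g]|^p\}
\]
is a continuous map of the closed convex set $\{g\in L^1(\Omega):0\le g\le n\}$ into itself,
with relatively compact range. Schauder's theorem gives a fixed point $g_n$, so that
\[
u_n=\G[f-g_n],\qquad g_n=\min\{n,|\nabla u_n|^p\}.
\]
Since $0\le\G[g_n]\le n\G[1]$, Proposition \ref{prop:comp} applies, and
\begin{equation}\label{order}
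0\le u_n\le\G[f],\qquad v\le u_n\ \text{ for every weak solution $v$ of \eqref{P}}.
\end{equation}

\textbf{Second step: uniform integrability.} We have $T_k(u_n)=(u_n)_+-(u_n-k)_+$ and
$(f-g_n)_+\le f$. Hence \eqref{kato} and \eqref{GN} give, for $k>0$ and $1<\alpha<2s$,
\begin{equation}\label{trunc}
[T_k(u_n)]\le4\|f\|_1,\qquad\int_\Omega|\nabla T_k(u_n)|^\alpha\le Ck^{\alpha-1}\|f\|_1 .
\end{equation}
On $\{u_n\le k\}$ we have $g_n\le|\nabla T_k(u_n)|^p$. On the complement, \eqref{sign} gives
$\int_{\{u_n>k\}}g_n\le\int_{\{u_n>k\}}f$. Fix $\alpha\in(p,2s)$. By H\"older's inequality,
\eqref{order} and \eqref{trunc}, every measurable $E\subset\Omega$ satisfies
\[
\int_Eg_n\le|E|^{1-\frac p\alpha}\big(Ck^{\alpha-1}\|f\|_1\big)^{\frac p\alpha}
+\int_{\{\G[f]>k\}}f .
\]
The right-hand side does not depend on $n$, and its last term tends to $0$ as $k\to\infty$.
So $\{g_n\}$ is bounded in $L^1(\Omega)$ and uniformly integrable.

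\textbf{Third step: the limit.} By Corollary \ref{cor:compact}, along a subsequence
$\nabla u_n$ converges in $L^1(\Omega)^N$ and almost everywhere to some $V$. Then
$g_n\to|V|^p$ almost everywhere, and in $L^1(\Omega)$ by Vitali's theorem. Put
$u=\G[f-|V|^p]$. Since $\G$ and $\nabla\G$ are continuous on $L^1(\Omega)$, we get $u_n\to u$
in $L^1(\Omega)$ and $V=\nabla u$. By Lemma \ref{lem:green}, $u$ is a weak solution. By
\eqref{order}, it is maximal and $0\le u\le\G[f]$.

The derivation of \eqref{trunc} applies to $u$ as well, with $|\nabla u|^p$ in place of
$g_n$. With Lemma \ref{lem:interp}, this proves the assertions about $T_k(u)$. Since
$\nabla u=0$ on $\{u=0\}$, inequality \eqref{sign} with $k=0$ gives
$\int_\Omega|\nabla u|^p\le\|f\|_1$. Finally, $T_k(u)$ is then a Cauchy family in
$W^{1,p}_0(\Omega)$ as $k\to\infty$, so $u\in W^{1,p}_0(\Omega)$.
\end{proof}

\begin{remark}\label{rem:unique}
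If $\G[f]$ is bounded, then $u$ is the only nonnegative weak solution in $W^{1,p}_0(\Omega)$.
Indeed, any such solution $\tilde u$ satisfies $\G[|\nabla\tilde u|^p]\le\G[f]$, so it is
maximal by Proposition \ref{prop:comp} with $g=|\nabla\tilde u|^p$.
\end{remark}

\section{Some open questions}\label{sec:open}

The following two questions from \cite{AOP} are not settled by our argument.
\begin{enumerate}
\item Does \eqref{P} have a solution for every nonnegative $f\in L^1(\Omega)$ when $p=2s$?
The series in \eqref{series} diverges for $\alpha=2s$, while the second step above needs an
exponent $\alpha>p$.
\item For $1<p<2s$, is the nonnegative solution unique for every such $f$, without the
boundedness of $\G[f]$ assumed in Remark \ref{rem:unique}?
\end{enumerate}

\end{document}
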